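\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\PD}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\md}{\mathrm{d}}

\title[Metrics with John equations]{Ray transform on Riemannian manifolds: Which metrics have John equations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Euclidean space of dimension $n\ge3$, the range of the ray transform of symmetric tensor fields is described by the John equations. We determine the real analytic Riemannian metrics for which a description by differential equations exists. For every $n\geq3$ and every tensor rank, the analytic germs of ray transforms are the solutions of a system of linear differential equations on some open set of geodesics if and only if the Jacobi curves of the metric are algebraic. In dimension three, the ray transform of any other analytic metric satisfies no differential equation at all. Algebraic Jacobi curves force the geodesic flow to be integrable. The spherically symmetric metrics with this property are found explicitly.
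\end{abstract}

\section{Introduction}

The ray transform integrates a function, or a symmetric tensor field, over the geodesics of a Riemannian manifold. For tensors of rank two it is the linearization of the travel time problem. A field on an $n$-dimensional manifold depends on $n$ variables and its ray transform on $2n-2$ variables, so for $n\ge3$ the data must obey many consistency conditions.

In Euclidean space these conditions are differential equations. This was discovered by John \cite{J} for functions on $\Rb^3$; see \cite{He} for higher dimensions and \cite[Theorem 2.10.1]{Sh} for tensor fields. Krishnan and Sharafutdinov \cite{KS} proved that the John equations still characterize the range in weighted Sobolev spaces, where the moment conditions for the Radon transform are lost. They attribute this difference to the excess of $2n-2$ over $n$.

The count of variables is the same for every metric, so one may ask what becomes of the John equations in variable curvature. The kernel of the ray transform on simple manifolds was recently determined in \cite{TT}, but much less is known about the range. Pestov and Uhlmann \cite{PU} describe it on surfaces by means of integral operators. Spaces of constant curvature are projectively flat and inherit the Euclidean equations. For a general double fibration, Guillemin and Sternberg \cite{GS} give pseudodifferential equations modulo smoothing operators. Gelfand, Gindikin and Shapiro \cite{GGS} and Goncharov \cite{Go} study the related problem of local inversion formulas for families of complex submanifolds. The theory of the Penrose transform \cite{EPW,DS} produces differential equations when a family of compact complex submanifolds is given in advance. To our knowledge, it was not known which Riemannian metrics have John equations.

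We answer this question for real analytic metrics. The Jacobi fields along a geodesic $\gamma$ that vanish at $\gamma(t)$ form a subspace which moves with $t$. It traces a curve in a Grassmannian, the \emph{Jacobi curve} \cite{AZ}. We prove that the range is locally described by differential equations exactly when these curves are algebraic. In particular the answer does not depend on the tensor rank. In dimension three the alternative is sharp: either there is a complete system of John equations, or there is no equation of any order. Thus overdeterminacy alone does not produce differential equations. Indeed, a single equation in dimension three forces the geodesic flow to be integrable. On the other hand, some inhomogeneous media do have John equations. The Luneburg lens is an example, and we list all spherically symmetric ones.

The necessity of our condition is proved by a dimension count of the kind used by Vitushkin and Khenkin \cite{VK} for superpositions of functions. For sufficiency, we first show that the complexified geodesics close up to compact Riemann surfaces, along which the metric continues meromorphically. The idea of recovering a family of curves from the cones it defines in its parameter space goes back to \cite{GGS}. The relative de Rham complex of \cite{EPW} then gives a system of equations whose solutions are contour integrals. Finally, an estimate of propagation of smallness turns the contour integrals into ray transforms of compactly supported fields on the real manifold.

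Our range characterization is local and concerns analytic germs. We do not prove a global version for compactly supported smooth data, and it would be interesting to know which of our metrics have one. The statements on existence and nonexistence of equations do apply to all smooth data.

\section{Preliminaries and statement of the main result}

\subsection{Ray transform of symmetric tensor fields}

Throughout, $(M,g)$ is a real analytic \emph{simple} manifold of dimension $n\ge3$. That is, $M$ is compact, simply connected and nontrapping, its boundary is strictly convex, and there are no conjugate points. Any small geodesic ball in an analytic manifold is an example. We continue $g$ slightly beyond $\PD M$ and put $d=n-1$. The oriented maximal geodesics that meet the interior of $M$ form a connected analytic manifold $G$ of dimension $2d$, with its standard symplectic form $\omega$.

For a smooth complex symmetric $m$-tensor field $f$ with compact support in the interior of $M$, let
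\[
I_mf(\gamma)=\int_\gamma f_{i_1\dots i_m}\dot\gamma^{i_1}\cdots\dot\gamma^{i_m}\,\md s\qquad(\gamma\in G),
\]
where $s$ is arc length. By a \emph{ray transform} we always mean a function of this form.

\emph{Coordinates adapted to} $\gamma$ consist of analytic coordinates $(t,y)\in\Rb\times\Rb^d$ on a tube around $\gamma$ in which $\gamma=\{y=0\}$, and analytic coordinates $z\in\Rb^{2d}$ on $G$ centered at $\gamma$. Nearby geodesics are graphs $y=y(t,z)$, and
\begin{equation}\label{2.1}
I_mf(z)=\int\big\langle w(t,z),f(t,y(t,z))\big\rangle\,\md t,\qquad w=|v|^{1-m}v^{\otimes m},\quad v=(1,\PD_ty).
\end{equation}
For a differential operator $P$ in $z$ with constant coefficients, put
\begin{equation}\label{2.2}
a_\alpha(t)=P\big[y(t,z)^\alpha\, w(t,z)\big]\big|_{z=0}.
\end{equation}
These functions are analytic, and they vanish when $|\alpha|$ exceeds the order of $P$. If $\sum f_\alpha(t)y^\alpha$ is the Taylor series of $f$ in $y$, then
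\begin{equation}\label{2.3}
(PI_mf)(0)=\sum_\alpha\int\langle a_\alpha(t),f_\alpha(t)\rangle\,\md t .
\end{equation}

\subsection{Jacobi curves}

The space $T_\gamma G$ consists of the normal Jacobi fields along $\gamma$. Those which vanish at $\gamma(t)$ form the $d$-dimensional subspace
\[
\Lambda_\gamma(t)=\ker\PD_zy(t,0).
\]
A Jacobi field with a double zero is trivial. Hence
\begin{equation}\label{2.4}
\text{the velocity }\ \dot\Lambda_\gamma(t)\in\mathrm{Hom}\big(\Lambda_\gamma(t),\,T_\gamma G/\Lambda_\gamma(t)\big)\ \text{ is invertible.}
\end{equation}

\begin{definition}
The Jacobi curve $t\mapsto\Lambda_\gamma(t)$ is \emph{algebraic} if its Zariski closure in the complex Grassmannian has dimension one.
\end{definition}

\begin{lemma}\label{L2.2}
Either all Jacobi curves of $g$ are algebraic, with bounded degree, or almost none is algebraic.
\end{lemma}

\begin{proof}
The Zariski closure of an analytic arc is irreducible. Its Hilbert function $h_\gamma(k)$ is the dimension of the space of functions of $t$ spanned by the monomials of degree $k$ in the Pl\"ucker coordinates of $\Lambda_\gamma(t)$. The closure is a curve of degree at most $N$ if and only if $h_\gamma(k)\le Nk+1$ for all $k$. For fixed $N$, this is the vanishing of a family of Wronskians which are analytic in $\gamma$. So it holds either on all of $G$ or on a null set.
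\end{proof}

On a locally symmetric space, the Jacobi curve has the coordinates $\tan(\sqrt\lambda\,t)/\sqrt\lambda$, where $\lambda$ runs over the eigenvalues of the Jacobi operator on $\dot\gamma^\perp$ and $\lambda=0$ gives $t$. Thus flat spaces and spaces of rank one have algebraic Jacobi curves, while $\mathbb S^2\times\Rb$ does not.

\subsection{Analytic linear systems}

We use the linear case of the Riquier--Janet existence theorem \cite{Ri,Ja}; see \cite{Gol,Ka} for modern treatments of such systems.

\begin{proposition}\label{P2.3}
Let $B$ be a matrix of linear differential operators with holomorphic coefficients near a point of $\Cb^N$. In a neighborhood of that point, the left module of rows $Q$ of differential operators with $QB=0$ is generated by finitely many rows $Q_j$. At every point $z_0$ of this neighborhood outside a nowhere dense analytic subset, the following holds for holomorphic germs.
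\begin{enumerate}
\item[(a)] The system $Bu=\psi$ is solvable if and only if $Q_j\psi=0$ for all $j$.
\item[(b)] Let the unknown $u=\sum u_\beta(z-z_0)^\beta$ be scalar. There is a set $\mathcal P$ of multi-indices, the complement of a monomial ideal, such that $u\mapsto\sum_{\beta\in\mathcal P}u_\beta(z-z_0)^\beta$ maps the solutions of $Bu=0$ bijectively onto the convergent series supported in $\mathcal P$. The $k$-jet of a solution is determined by the $u_\beta$ with $\beta\in\mathcal P$, $|\beta|\le k$.
\end{enumerate}
\end{proposition}

\subsection{Statement of the results}

\begin{definition}
A \emph{complete system of John equations} for $I_m$ on a nonempty open set $U\subset G$ is a finite family of linear differential operators $P_j$ with analytic coefficients on $U$ with the following property. For every $\gamma\in U$, an analytic germ $\vp$ at $\gamma$ is the germ of a ray transform $I_mf$ if and only if $P_j\vp=0$ for all $j$.
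\end{definition}

\begin{theorem}[Main theorem]\label{T2.5}
For a real analytic simple manifold of dimension $n\geq3$, the following are equivalent.
\begin{enumerate}
\item For some $m\ge0$, there is a complete system of John equations for $I_m$ on some open set of geodesics.
\item For every $m\ge0$, there is a complete system of John equations for $I_m$ near almost every geodesic, and all ray transforms $I_mf$, analytic or not, satisfy it.
\item The Jacobi curves of $g$ are algebraic.
\end{enumerate}
If $n=3$, these conditions are also equivalent to the following one.
\begin{enumerate}
\item[(4)] For some $m$, a nonzero linear differential operator with continuous coefficients on some open set of geodesics annihilates all $I_mf$.
\end{enumerate}
If $n=3$ and the conditions fail, then at almost every geodesic every finite jet is the jet of some $I_mf$.
\end{theorem}

The last assertion excludes nonlinear equations as well.

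A first integral of the geodesic flow on the unit sphere bundle $SM$ is called \emph{rational} if it is a quotient of two polynomials in the velocity with analytic coefficients. We also regard it as a function on $G$.

\begin{theorem}\label{T2.6}
If the Jacobi curves are algebraic, there are finitely many rational first integrals whose common level sets in $G$ are isotropic at almost every point. If $g$ has no nonzero Killing field, then $2n-2$ of these integrals are functionally independent.
\end{theorem}

The first conclusion is integrability in the noncommutative sense \cite{BJ}. The second is maximal superintegrability.

\begin{corollary}\label{C2.7}
Let $N$ be a closed connected analytic Riemannian manifold without nonzero local Killing fields. If a small ball in $N$ satisfies the conditions of Theorem \ref{T2.5}, then all geodesics of $N$ are closed.
\end{corollary}

The next result may be compared with Perlick's Riemannian version of Bertrand's theorem \cite{Pe}.

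\begin{theorem}\label{T2.8}
Let $g=a(R^2)^2\,\md R^2+R^2\,\md\Omega^2$ be a simple metric on a ball. Here $\md\Omega^2$ is the round metric on $\mathbb S^{n-1}$, and $a$ is analytic with $a(0)=1$. The conditions of Theorem \ref{T2.5} hold if and only if $a$ is a finite sum
\begin{equation}\label{2.5}
a(u)=\sum_j\frac{c_j}{\sqrt{1-\kappa_ju}},\qquad c_j\in\Qb,\quad\kappa_j\in\Cb,\quad\sum_jc_j=1 .
\end{equation}
\end{theorem}

A single term gives the metric of constant curvature $\kappa_1$. The Luneburg lens, normalized as $(1-|x|^2)|\md x|^2$, has $a(u)=\frac12+\frac12(1-4u)^{-1/2}$. In dimension three the new equations necessarily have higher order than John's:

\begin{proposition}\label{P2.9}
If $n=3$ and the operator in condition {\rm(4)} has order at most two, then $g$ has constant curvature.
\end{proposition}

\section{Metrics whose Jacobi curves are not algebraic}

Let $C_\gamma\subset T^*_\gamma G$ be the union over $t$ of the annihilators
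\[
\Lambda_\gamma(t)^\perp=\{\eta\cdot\PD_zy(t,0):\eta\in\Rb^d\}.
\]
Let $Z_\gamma\subset\Cb^{2d}$ be the Zariski closure of $C_\gamma$.

\begin{lemma}\label{L3.1}
If the Jacobi curve of $\gamma$ is not algebraic, then $\dim Z_\gamma\ge n+1$.
\end{lemma}

\begin{proof}
Let $F$ be the Zariski closure of the curve $\Lambda_\gamma(t)^\perp$ in the Grassmannian. Then $\dim F\ge2$, and every plane belonging to $F$ lies in $Z_\gamma$. The curve is Zariski dense in $F$, so it passes through a smooth point $L$ of $F$. By \eqref{2.4}, the space $T_LF\subset\mathrm{Hom}(L,\Cb^{2d}/L)$ contains an invertible map $A_0$. It also contains a map $A$ which is not proportional to $A_0$. Since $A_0^{-1}A$ is not scalar, $A_0\xi$ and $A\xi$ are independent for some $\xi\in L$. The natural map from the tautological bundle over $F$ to $Z_\gamma$ therefore has rank at least $d+2=n+1$ at $(L,\xi)$.
\end{proof}

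\begin{lemma}\label{L3.2}
For every $\xi\in C_\gamma$ and $l\ge0$, some $I_mf$ is analytic near $\gamma$ and equals $(\xi\cdot z)^l+O(|z|^{l+1})$. Consequently, the $k$-jets at $\gamma$ of ray transforms analytic near $\gamma$ form a space of dimension at least $ck^{\dim Z_\gamma}$, with $c>0$. If $Z_\gamma=\Cb^{2d}$, all jets occur.
\end{lemma}

\begin{proof}
Let $\xi=\eta\cdot\PD_zy(t_0,0)$. Take $f=\chi(t)(\eta\cdot y)^l\,\md t^{\otimes m}$, cut off away from $y=0$. By \eqref{2.1}, $I_mf$ is analytic near $\gamma$, and its Taylor series begins with
\[
\int\chi(t)\,|v(t,0)|^{1-m}\big(\eta\cdot\PD_zy(t,0)z\big)^l\,\md t .
\]
As $\chi$ varies, these polynomials fill a finite-dimensional, hence closed, linear space. Letting $\chi$ concentrate at $t_0$, we see that this space contains $(\xi\cdot z)^l$.

The span of the powers $(\xi\cdot z)^l$, $\xi\in C_\gamma$, is dual to the space of homogeneous polynomials of degree $l$ modulo the ideal of $Z_\gamma$. Summing over $l\le k$ gives the remaining assertions.
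\end{proof}

The next lemma expresses that a field depends on only $n$ variables.

\begin{lemma}\label{L3.3}
Let $\Sigma\subset G$ be an analytic submanifold of dimension $n+1$ through $\gamma$, such that $T_\gamma\Sigma+\Lambda_\gamma(t)=T_\gamma G$ along the whole closed segment $\gamma$. Then some analytic germ on $\Sigma$ at $\gamma$ is not the restriction of any $I_mf$.
\end{lemma}

\begin{proof}
Suppose the contrary. Let $u\in\Rb^{n+1}$ be coordinates on $\Sigma$ centered at $\gamma$. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on the unit polydisc, with norm $\|\cdot\|$. For large $j$, consider the set of $\vp\in\mathcal B$ which agree for real $|u|<1/j$ with some $I_mf$, where $\sup|f|\le j$. These sets are convex and symmetric, and they cover $\mathcal B$. By Baire's theorem, the closure of one of them contains a ball about the origin. Hence, for some $C$ and all small $\varepsilon$,
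\begin{equation}\label{3.1}
\Big|\int\vp\psi\,\md u\Big|\le C\|\vp\|\sup|I^*\psi|\qquad\big(\vp\in\mathcal B,\ \psi\in C_c^\infty(|u|<\varepsilon)\big).
\end{equation}
Here $I^*\psi$ is defined on a fixed box in $(t,y)$-space by
\[
\int\psi\, I_mf\,\md u=\int\langle I^*\psi,f\rangle\,\md t\,\md y .
\]

By transversality, $(t,u)\mapsto(t,y)$ is a submersion for small $u$. Fix $\varepsilon$ so small that, on each of finitely many intervals of $t$, the functions $(t,y)$ can be completed to analytic coordinates $(t,y,u')$ for $|u|<2\varepsilon$. Then $I^*\psi$ is the integral in $u'$ of $\psi$ times a fixed analytic function.

Take cutoffs $0\le\chi_K\le1$ supported in $|u|<\varepsilon$, equal to $1$ for $|u|<\varepsilon/2$, and with $|\PD^\beta\chi_K|\le(CK)^{|\beta|}$ for $|\beta|\le K$. Bounds of this form survive analytic substitutions and multiplication by analytic functions \cite[Sections 1.4 and 8.4]{Ho}. So for every polynomial $p$,
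\[
|\PD^\beta I^*(\chi_K\bar p)|\le(CK)^K\|p\|\qquad(|\beta|=K).
\]
Divide the box into small cubes, with size independent of $K$. If they are small enough, then on each cube $I^*(\chi_K\bar p)$ differs from its Taylor polynomial of degree $K-1$ at the center by at most $2^{-K}\|p\|$.

The vanishing of all these Taylor polynomials imposes at most $CK^n$ linear conditions on $\bar p$. Since $p$ has $n+1$ variables, the conditions have a solution $p\neq0$ of degree $k\le CK^{n/(n+1)}$. A polynomial of degree $k$ satisfies $\|p\|\le C^{k+1}\|p\|_{L^2(|u|<\varepsilon/2)}$. Applying \eqref{3.1} to $\vp=p$ and $\psi=\chi_K\bar p$, we obtain
\[
C^{-2k-2}\|p\|^2\le\int\chi_K|p|^2\,\md u\le C2^{-K}\|p\|^2 .
\]
This is impossible for large $K$, because $k=o(K)$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem \ref{T2.5}]
Let $P_j$ be a complete system on $U$, and suppose that (3) fails. The $(n+1)$-planes in $\Rb^{2d}$ which are not transverse to a given $d$-plane form a set of codimension three, or an empty set if $n=3$. So a generic $(n+1)$-plane is transverse to all members of a smooth one-parameter family of $d$-planes. Make a generic linear change of the coordinates $z$ and shrink $U$. Then every coordinate $(n+1)$-plane through every point of $U$ satisfies the hypothesis of Lemma \ref{L3.3}.

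By Lemma \ref{L2.2}, there is a $\gamma\in U$ whose Jacobi curve is not algebraic and at which Proposition \ref{P2.3}(b) applies to the system $P_j$. By Lemmas \ref{L3.1} and \ref{L3.2}, the set $\mathcal P$ contains at least $ck^{n+1}$ multi-indices of length at most $k$. The complementary monomial ideal thus has dimension at least $n+1$. This means that $\mathcal P$ contains all monomials in some $n+1$ of the coordinates.

Let $\Sigma$ be the corresponding coordinate plane through $\gamma$. By Proposition \ref{P2.3}(b), every analytic germ on $\Sigma$ is the restriction of a solution, and hence of a ray transform. This contradicts Lemma \ref{L3.3}.
\end{proof}

\section{Range characterization using compact complex geodesics}

In this section and the next, the Jacobi curves are assumed to be algebraic. We use standard facts on normalization, proper maps and direct images from \cite{GR}.

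Fix coordinates adapted to an arbitrary geodesic and a real $t_0$ such that $(t_0,0)$ is interior to $M$. Continue $y(t,z)$ and $g$ holomorphically, for $t$ in a small disc $\Delta$ centered at $t_0$ and $z$ in a small complex ball $U_0$.

\begin{lemma}\label{L4.1}
Every point of $U_0$ outside a nowhere dense analytic subset has a neighborhood $U$ over which, after shrinking $\Delta$, the following objects exist.
\begin{enumerate}
\item[(i)] A proper holomorphic submersion $q:Y\to U$ whose fibres are compact connected Riemann surfaces, and which contains $\Delta\times U\to U$ as an open subset.
\item[(ii)] A nonsingular holomorphic foliation $V$ of $Y$, of rank $d$ and nowhere tangent to the fibres of $q$. On $\Delta\times U$ it is defined by $(t,y(t,z))=\mathrm{const}$.
\item[(iii)] A meromorphic continuation of $g$ to a metric on the local leaf spaces of $V$.
\item[(iv)] A meromorphic continuation of $|v|\,\md t$ to a $1$-form along the fibres of $q$, whose zero and polar divisors are unions of leaves of $V$.
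\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the curves.} Write $\Lambda(t,z)=\ker\PD_zy(t,z)$. The bound $h(k)\le Nk+1$ from Lemma \ref{L2.2} persists for complex $z$. Consider the polynomials in the Pl\"ucker coordinates, with coefficients meromorphic in $z$, which vanish identically on $\Lambda(t,z)$. By Cramer's rule, they define a curve over the field of meromorphic functions on $U_0$. Clearing denominators, we find an irreducible analytic subset of $U_0\times\mathrm{Gr}(d,\Cb^{2d})$, of dimension $2d+1$, which contains all points $(z,\Lambda(t,z))$. Let $Y$ be its normalization and $q$ the projection to $U_0$.

The map $q$ is proper. Hence an analytic subset of codimension at least two in $Y$ projects to a nowhere dense analytic subset of $U_0$, which we may discard. We discard in this way the singular set of $Y$, and also the critical values of $q$. By \eqref{2.4}, the map $(t,z)\mapsto(z,\Lambda(t,z))$ is an immersion, so it lifts to a local biholomorphism into $Y$. Restricting to a small ball $U$ and taking a connected component, we obtain (i). Note that $\Lambda$ is now a holomorphic map on $Y$, and that it is generically injective on a generic fibre.

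\emph{Step 2: the foliation.} Let $\Dc=(\md q)^{-1}\Lambda$, a holomorphic subbundle of $TY$ of rank $d+1$. On $\Delta\times U$ we have $\Dc=V\oplus\Cb\PD_t$, where $V=\ker\md(t,y)$. The bundle $V$ is integrable, and by \eqref{2.4} the map $[\PD_t,\cdot\,]:V\to TY/\Dc$ is an isomorphism. Therefore the kernel of the Lie bracket $\bigwedge^2\Dc\to TY/\Dc$ is exactly $\bigwedge^2V$. Since $d\ge2$, the contractions of this kernel with covectors span $V$.

This description makes sense on all of $Y$. It defines a coherent subsheaf of $\Dc$ of rank $d$, whose saturation is a subbundle outside a set of codimension two. We discard the image of that set. By the identity theorem, $V$ is now a foliation of $Y$, and at a generic point $V$ and the fibre direction span $\Dc$.

\emph{Step 3: the metric.} Near any point of $Y$, let $x=(x^1,\dots,x^n)$ be independent first integrals of $V$. Let $s$ be a coordinate along the fibres, and put $v=\PD_sx$. Generically $(x,[v])$ is a coordinate system on $Y$, since this is so on $\Delta\times U$. Thus differentiation with respect to $v$ at fixed $x$, applied to functions homogeneous in $v$, preserves meromorphy on $Y$.

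On $\Delta\times U$, with the appropriate sign convention for $\omega$, we have
\[
q^*\omega=\md\big(\PD_{v^i}|v|\,\md x^i\big).
\]
The $\md v\wedge\md x$ components of this form make up the matrix $h_{ij}=\PD_{v^i}\PD_{v^j}|v|$. Put $L=\log|v|$ and denote its $v$-derivatives by subscripts. For any metric, in any coordinates,
\begin{equation}\label{4.1}
\begin{gathered}
\operatorname{adj}h=\mu\,v\otimes v,\qquad\text{where }\ \mu=\det g\;|v|^{-n-1},\qquad L_i=-\frac{\PD_{v^i}\mu}{(n+1)\mu},\\
h_{ij}=|v|\,(L_{ij}+L_iL_j),\qquad g_{ij}=|v|^2(L_{ij}+2L_iL_j).
\end{gathered}
\end{equation}
These formulas express in turn $\mu$, $L_i$, $|v|$ and $g_{ij}$ through $q^*\omega$, using only rational operations and differentiation. The form $q^*\omega$ is holomorphic on $Y$. So $|v|\,\md s$ and $g$ continue meromorphically from chart to chart. The continuation is single-valued, because \eqref{4.1} determines it. By the identity theorem, $g$ depends only on $x$, and the fibres of $q$ project to its unparametrized geodesics. This proves (iii) and the first half of (iv).

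\emph{Step 4: the divisors.} Let $D\subset Y$ be an irreducible hypersurface which projects onto the base and is not a union of leaves. We claim that, at a generic point of $D$, the vector $v$ is nonzero and $|v|$ is finite and nonzero.

The poles of $g$ and the zeros of $\det g$ are unions of leaves. So $g$ is holomorphic and nondegenerate at a generic point of $D$. Let this point be $s=0$ on its fibre. The tangent line of the curve $x(s)$ extends holomorphically to $s=0$, and the geodesic foliation of the projectivized tangent bundle is nonsingular. Hence $x(s)=c(\tau(s))$, where $\tau$ is holomorphic and $c$ is an affinely parametrized geodesic. It is not a null geodesic, since $|v|\not\equiv0$.

For $\zeta\in T_zU$, the normal part of $\PD_\zeta x$ equals $J_\zeta(\tau(s))$ for a holomorphic Jacobi field $J_\zeta$ along $c$. For generic $s$, the space $\Lambda=\{\zeta:J_\zeta(\tau(s))=0\}$ thus depends only on $\tau(s)$. Since $\Lambda$ is generically injective, $\tau'(0)\ne0$. Now $v=\tau'c'$, and $|v|$ is a nonzero constant multiple of $\tau'$. The claim follows.

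If instead $D$ projects onto the base and is a union of leaves, then at its generic point $V$ is tangent to $D$ and the fibre is not. So $v\neq0$ there too. It remains to discard the images of the set $\{v=0\}$ and of those components of the divisor of $|v|$ which do not project onto the base. This gives (ii) and (iv).
\end{proof}

By (ii) and (iv), the weight $w\,\md t=|v|^{1-m}v^{\otimes m}\md t$ continues meromorphically to $Y$, and its polar divisor $D$ is a union of leaves. Put
\[
\Ec_0=S^m(TY/V)^*\otimes\Oc(-D).
\]
This bundle descends to the local leaf spaces, so it makes sense to speak of its sections constant along the leaves. For a holomorphic section $f$ of $\Ec_0$, the form $\langle w,f\rangle\md t$ is holomorphic along the fibres. On $\Delta\times U$, the sections constant along the leaves are just holomorphic tensor fields $f(t,y)$.

For a real point $\gamma\in U$, we get adapted coordinates by translating $z$ and replacing $y$ with $y-y(t,\gamma)$. We use these coordinates below.

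\begin{lemma}\label{L4.2}
Near almost every real point of $U$ there are finitely many operators $P_j$ with analytic coefficients which annihilate all $I_mf$ and have the following property. If an analytic germ $\vp$ at a real point $\gamma$ satisfies $P_j\vp=0$ for all $j$, then
\begin{equation}\label{4.2}
\vp(z)=\oint\big\langle w(t,z),h(t,y(t,z))\big\rangle\,\md t .
\end{equation}
Here the integral is over a circle about $t_0$, and the tensor field $h$ is holomorphic in a neighborhood of $(\Delta\setminus\{t_0\})\times\{0\}$.
\end{lemma}

\begin{proof}
The hypersurface $H=\{t=t_0\}\subset\Delta\times U$ is a union of leaves and meets each fibre once. Put $\Ec=\Ec_0(-\nu H)$ and $\Omega^i=\bigwedge^iV^*\otimes\Ec$. Take $\nu$ large and shrink $U$ about a given point. Then $\Omega^0,\Omega^1,\Omega^2$ have no nonzero holomorphic sections on any fibre. By the Riemann--Roch theorem and Grauert's theorem, the sheaves $A^i=R^1q_*\Omega^i$, $i=0,1$, are locally free.

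Differentiation along the leaves, $\md_V:\Omega^i\to\Omega^{i+1}$, induces a map $\delta:A^0\to A^1$. Its commutator with multiplication by a function of $z$ is $\Oc_U$-linear, so $\delta$ is a first order differential operator. Pairing with $w\,\md t$ and taking the trace on the fibres gives an $\Oc_U$-linear map $T:A^0\to\Oc_U$. We normalize $T$ so that a \v Cech cocycle $F$ on an annulus about $t_0$ is sent to $\oint\langle w,F\rangle\md t$.

We show that the germs $TF$ with $\delta F=0$ are exactly the integrals \eqref{4.2}. Let $\Gamma=q^{-1}(\gamma)$. Restrict all sheaves to $\Gamma$ in the topological sense, so that $A^i_\gamma=H^1(\Gamma,\Omega^i)$. Let $\Sc$ and $\mathcal Z$ be the kernel and the image of $\md_V:\Omega^0\to\Omega^1$. By the Poincar\'e lemma along the leaves, $\Omega^1/\mathcal Z$ embeds in $\Omega^2$, and so it has no nonzero section over $\Gamma$. Hence $H^1(\Gamma,\mathcal Z)\to H^1(\Gamma,\Omega^1)$ is injective. The exact sequence $0\to\Sc\to\Omega^0\to\mathcal Z\to0$ now shows that
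\[
\ker\delta_\gamma=\text{the image of }H^1(\Gamma,\Sc)\text{ in }A^0_\gamma .
\]

By (ii), $\Gamma$ lies in a smooth submanifold of $Y$ of real dimension $2n$ transverse to $V$. The first integrals of $V$ make this submanifold a complex manifold. The sheaf $\Sc$ is the restriction to $\Gamma$ of the sheaf of sections of a holomorphic vector bundle on it. An open Riemann surface is Stein, and so it has a basis of Stein neighborhoods by Siu's theorem \cite{Siu}. Cartan's theorem B gives
\[
H^1(\Delta,\Sc)=H^1(\Gamma\setminus\{t_0\},\Sc)=0 .
\]
By the Mayer--Vietoris sequence, every class in $H^1(\Gamma,\Sc)$ is represented by a section $h$ of $\Sc$ over $\Delta\setminus\{t_0\}$. Applying $T$ gives \eqref{4.2}, as asserted.

Now apply Proposition \ref{P2.3}(a) to the system $\delta F=0$, $TF=\vp$. Let $(Q_j,P_j)$ generate the rows with $Q\delta+PT=0$. Outside a nowhere dense analytic subset, a germ $\vp$ has the form \eqref{4.2} if and only if $P_j\vp=0$ for all $j$.

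Finally, freeze the coefficients of $P_j$ at $\gamma$ and form the functions \eqref{2.2}. Apply $P_j$ to \eqref{4.2} with $h=y^\alpha(t-t_0)^{-k}e$, where $e$ is a constant tensor. We get
\[
\oint\langle a_\alpha(t),e\rangle(t-t_0)^{-k}\,\md t=0
\]
for all $k$ and $e$. So $a_\alpha$ vanishes near $t_0$, and by analyticity along all of $\gamma$. By \eqref{2.3}, $(P_jI_mf)(\gamma)=0$ for every $f$.
\end{proof}

It remains to replace the contour in \eqref{4.2} by the real geodesic.

\begin{lemma}[Main lemma]\label{L4.3}
Let $\gamma\in U$ be real, and let $\Delta_1$ be a small closed disc centered at $t_0$. Let $\chi\ge0$ be a nonzero smooth function supported in the interior of the interval $\Delta_1\cap\Rb$. For every $R\ge1$ there are $\rho\geq1$ and $C$ such that the functions \eqref{2.2} satisfy
\begin{equation}\label{4.3}
\sum_\alpha R^{|\alpha|}\sup_{\Delta_1}|a_\alpha|\le C\|a\|_\rho,\qquad\text{where }\ \|a\|^2_\rho=\sum_\alpha\rho^{2|\alpha|}\int\chi|a_\alpha|^2\,\md t,
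\end{equation}
for all constant coefficient operators $P$, whatever their order.
\end{lemma}

We postpone the proof to Section 5 and first finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{T2.5}]
The implication $(2)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(3)$ was proved in Section 3.

Assume (3), and take the operators $P_j$ of Lemma \ref{L4.2}. They exist near almost every geodesic and annihilate all $I_mf$. Let $\vp$ be an analytic solution germ at $\gamma$, written in the form \eqref{4.2} with contour $\PD\Delta_1$. By Cauchy's inequalities, the Taylor coefficients of $h$ in $y$ satisfy $|h_\alpha|\le CR^{|\alpha|}$ on the contour, for some $R\geq1$. So for every constant coefficient operator $P$,
\[
|P\vp(0)|=\Big|\sum_\alpha\oint\langle a_\alpha,h_\alpha\rangle\,\md t\Big|\le C\|a\|_\rho .
\]
Thus $a\mapsto P\vp(0)$ is a well defined bounded linear functional on the space of all families \eqref{2.2}. By the Riesz theorem, it is the scalar product with an element $b=(b_\alpha)$ of the completion of that space. By \eqref{4.3}, the $b_\alpha$ are bounded on $\Delta_1$ uniformly in $\alpha$ and holomorphic in its interior. Therefore
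\[
f(t,y)=\chi(t)\sum_\alpha\rho^{2|\alpha|}\,\overline{b_\alpha(t)}\,y^\alpha
\]
is, for small $y$, the product of $\chi$ and an analytic field. Cut it off away from $y=0$. Then $I_mf$ is analytic near $\gamma$, and \eqref{2.3} gives $(PI_mf)(0)=P\vp(0)$ for all $P$. Hence $I_mf=\vp$ near $\gamma$. This proves (2).

Let $n=3$, so that $\dim G=n+1$. By Lemma \ref{L3.3} with $\Sigma=G$, a complete system contains a nonzero operator. So (2) implies (4). If (3) fails, then $Z_\gamma=\Cb^4$ for almost every $\gamma$, by Lemmas \ref{L2.2} and \ref{L3.1}. By Lemma \ref{L3.2}, all jets occur at these geodesics, and so (4) fails.
\end{proof}

\section{Proof of Lemma \ref{L4.3}}

The idea is to continue the functions $a_\alpha$ around the compact surface $\Gamma=q^{-1}(\gamma)$, where their maximum can be compared with their size on a small interval.

Near each point of $\Gamma$, choose first integrals $(t_k,y_k)$ of $V$ such that $t_k$ is a coordinate on $\Gamma$, the function $y_k$ vanishes on $\Gamma$, and $|y_k|\le1$. Choose also a frame of $\Ec_0$ constant along the leaves. We take finitely many such charts. The $k$-th chart contains concentric closed discs $\Delta_k^-\subset\Delta_k\subset\Delta_k^+$ of strictly increasing radii, and the interiors of the $\Delta_k^-$ cover $\Gamma$. The first chart is given by the adapted coordinates. Since $(t_k,z)$ are coordinates on $Y$, formula \eqref{2.2} defines holomorphic functions $a^k_\alpha$ in each chart. Put
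\[
M^k_j(K)=\max_{|\alpha|=j}\,\sup_K|a^k_\alpha|,\qquad\varepsilon_j=\max_kM_j^k(\Delta_k),\qquad\ell_j=\max_{|\alpha|=j}\Big(\int\chi|a_\alpha|^2\,\md t\Big)^{1/2}.
\]
Only finitely many of the $\varepsilon_j$ are nonzero. All constants below are independent of $P$ and $j$.

\emph{Change of chart.} There is a constant $A\geq1$ such that
\begin{equation}\label{5.1}
M^k_j(\Delta_k^+\cap\Delta_l^-)\le\sum_{i\ge j}A^{i+1}M^l_i(\Delta_l).
\end{equation}
Indeed, let $\tau\in\Delta_k^+\cap\Delta_l^-$. Let $c$ be a small circle about $\tau$ which lies in $\Delta_l$ and in the $k$-th chart. Put $f=y_k^\alpha(t_k-\tau)^{-1}e$, where $|\alpha|=j$ and $e$ belongs to the $k$-th frame. Integrate the form $\langle w,f\rangle\md t$ over a loop close to $c$ in the fibre over $z$. By Cauchy's theorem, the result does not depend on the choice of the loop, so it may be computed in either chart. Applying $P$ at $z=0$, we get
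\[
2\pi i\,\langle a^k_\alpha(\tau),e\rangle=\sum_\beta\oint_c\langle a^l_\beta,f^l_\beta\rangle\,\md t_l ,
\]
where $f^l_\beta$ are the Taylor coefficients of $f$ in $y_l$. They vanish for $|\beta|<j$, because $f$ vanishes to order $j$ on $\Gamma$. They are bounded by $C^{|\beta|+1}$, because $f$ is bounded near $c$ independently of $\alpha$. By compactness these bounds are uniform in $\tau$, and \eqref{5.1} follows.

\emph{Estimate of a block.} Fix $j$. We treat the orders from $j$ to $2j$ together and regard the higher ones as an error. Put
\[
E=\sum_{i>2j}A^{i+1}\varepsilon_i,\qquad B^k(K)=E+\max_{j\le i\le2j}M_i^k(K),\qquad B=\max_kB^k(\Delta_k).
\]
By \eqref{5.1}, $B^k(\Delta_k^+\cap\Delta_l^-)\le C^{j+1}B^l(\Delta_l)$. In particular $B^k(\Delta_k^+)\le C^{j+1}B$.

If $K\subset\Delta_k$ is a disc or an interval, the two-constants theorem gives
\[
\sup_{\Delta_k}|u|\le\big(\sup_K|u|\big)^\theta\big(\sup_{\Delta_k^+}|u|\big)^{1-\theta}
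\]
for holomorphic $u$, with some $\theta\in(0,1)$. Therefore, whenever the interiors of $\Delta_k^-$ and $\Delta_l^-$ meet,
\begin{equation}\label{5.2}
B^k(\Delta_k)\le C^{j+1}B^l(\Delta_l)^\theta B^{1-\theta}.
\end{equation}
In the first chart, take for $K$ a closed interval on which $\chi>0$. There $\sup_K|u|\le C\|u\|_{L^2(K)}^{1/2}\|u\|_{C^1(K)}^{1/2}$, and the $C^1$ norm is controlled by $\sup_{\Delta_1^+}|u|$. After decreasing $\theta$, we get
\begin{equation}\label{5.3}
B^1(\Delta_1)\le C^{j+1}S^\theta B^{1-\theta},\qquad S=E+\sum_{i=j}^{2j}\ell_i .
\end{equation}
Since $\Gamma$ is connected, a chain of overlapping discs joins the first chart to one where the maximum $B$ is attained. Starting from \eqref{5.3} and iterating \eqref{5.2}, we obtain $B\le C^{j+1}S^{\theta'}B^{1-\theta'}$, where $\theta'>0$ takes one of finitely many values. Hence, with a new constant $C\ge2$,
\begin{equation}\label{5.4}
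\varepsilon_j\le B\le C^{j+1}\Big(\sum_{i=j}^{2j}\ell_i+\sum_{i>2j}A^{i+1}\varepsilon_i\Big).
\end{equation}

\emph{Summation.} Multiply \eqref{5.4} by $R^j$ and sum over $j\geq0$. The term $\varepsilon_i$ appears on the right only for $i\ge1$, and its coefficient is
\[
A^{i+1}\sum_{j<i/2}R^jC^{j+1}\le2CA\big(A\sqrt{CR}\,\big)^i\le\tfrac12R^i,
\]
provided $\sqrt R\ge4C^{3/2}A^2$. For such $R$ these terms are absorbed on the left, and
\[
\sum_jR^j\varepsilon_j\le4C\sum_i(CR)^i\ell_i .
\]
There are at most $d^j$ multi-indices of length $j$, and $R$ may be taken as large as we like. The Cauchy--Schwarz inequality now gives \eqref{4.3}. \qed

\section{Integrability of the geodesic flow}

\begin{proof}[Proof of Theorem \ref{T2.6}]
Let $X$ be the geodesic vector field and $\mathrm{Rm}$ the curvature tensor. Let $\kappa:SM\to\Rb^r$ be the map whose components generate the $O(n)$-invariant polynomials in $(v,\mathrm{Rm},\dots,\nabla^l\mathrm{Rm})$. We use the Cartan--Singer theorem \cite{Si,No}. It states that, for large $l$ and on an open dense subset of the orthonormal frame bundle, the level sets of the components of $\mathrm{Rm},\dots,\nabla^l\mathrm{Rm}$ are locally the orbits of the Killing fields. Local Killing fields extend to $M$, which is analytic and simply connected \cite{No}. The orbits of a compact linear group are embedded and are separated by invariant polynomials. Hence, at a generic point of $SM$,
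\begin{equation}\label{6.1}
\ker\md\kappa\ \text{ consists of the lifts of Killing fields.}
\end{equation}

By Lemma \ref{L4.1}, both the metric and the unit vector $v/|v|$ are meromorphic on $Y$. So are the components $\kappa_i$, and on generic fibres their degrees are bounded by some $N$. Any two of them then satisfy an irreducible relation of degree at most $2N$ on such a fibre.

Let $K(\gamma)$ be the space of real polynomials of degree at most $2N$ on $\Rb^r$ which vanish on the curve $\kappa(\dot\gamma(t))$. For generic real $\gamma\in U$ and generic $t$,
\begin{equation}\label{6.2}
\bigcap_{F\in K(\gamma)}\ker\md F=\Rb\,X\kappa\qquad\text{at the point }\kappa(\dot\gamma(t)).
\end{equation}
Indeed, if $\kappa$ is constant along $\gamma$, the linear polynomials suffice. Otherwise, if $\kappa_1$, say, is not constant, use the irreducible relations between $\kappa_1$ and each of the other $\kappa_i$.

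By analyticity, $K(\gamma)$ is the common kernel of the linear forms $F\mapsto X^j(F\circ\kappa)(x,v)$, $j\ge0$, at any point $(x,v)$ of the orbit. The coefficients of these forms are polynomial in $v$. By Cramer's rule, the coefficients of the reduced echelon basis of $K(\gamma)$ are, generically, rational in $v$. They depend only on $\gamma$, so they are rational first integrals.

Let $W$ be a tangent vector at a generic point of $SM$ which annihilates these integrals. Differentiate the identity $F(\kappa)=0$ along $W$, for each $F$ in the basis. By \eqref{6.2}, $\md\kappa(W)$ is a multiple of $X\kappa$. By \eqref{6.1}, the projection of $W$ to $G$ lies in the subspace $\mathfrak k_\gamma\subset T_\gamma G$ spanned by the Killing fields. If there are no Killing fields, the integrals therefore have rank $2n-2$.

In general, add the linear integrals defined by the Killing fields. The common kernel of their differentials is the $\omega$-orthogonal complement of $\mathfrak k_\gamma$. The kernel for the whole family lies in both $\mathfrak k_\gamma$ and this complement, so it is isotropic. These conclusions hold on an open set, and by analyticity almost everywhere.
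\end{proof}

\begin{proof}[Proof of Corollary \ref{C2.7}]
The integrals just constructed are quotients $F_i/F_0$ of polynomials in the functions $X^j\kappa$, which are analytic on all of $SN$. Let $O\subset SN$ be the set where $F_0\ne0$ and the integrals have rank $2n-2$. Its complement is a proper analytic subset. An orbit starting in $O$ stays in an analytic set $\{F_i=c_iF_0\}$, and it leaves $O$ only at a discrete set of times. The intersection of that set with $O$ is a relatively compact semianalytic curve, so it has finite length. Hence the orbit is periodic.

Let $\phi_T$ be the geodesic flow. We have shown that the analytic set $\{(\xi,T):T>0,\ \phi_T\xi=\xi\}$ projects onto a set of full measure in $SN$. So it contains the graph of a smooth function $T(\xi)$ over an open set. The flow preserves the contact form, which gives $\md T=0$. Thus $\phi_T$ is the identity on an open set for a constant $T>0$, and hence everywhere.
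\end{proof}

\section{Spherically symmetric metrics and second order equations}

\begin{proof}[Proof of Theorem \ref{T2.8}]
Consider a geodesic with small angular momentum $p>0$. Let $t$ be arc length and $\theta$ the polar angle in the plane of the geodesic. Put $u=R^2=p^2+\sigma^2$. Then
\begin{equation}\label{7.1}
\md t=a(u)\,\md\sigma,\qquad\md\theta=\frac{p\,\md t}{u}=\frac{p\,a(u)\,\md u}{2u\sqrt{u-p^2}} .
\end{equation}
The Jacobi equation splits into scalar equations. In each direction normal to the plane, rotations give the solutions $R\cos\theta$ and $R\sin\theta$. Within the plane, rotation gives the solution $\sigma$, and a second solution is $\sigma b$, where $\md b=\md t/\sigma^2$. So the Jacobi curve is algebraic if and only if $\tan\theta$ and $b$ are algebraically dependent.

For $a=(1-\kappa u)^{-1/2}$, with suitable constants of integration,
\[
\tan\theta=\frac{\sigma}{p\sqrt{1-\kappa u}},\qquad b=-\frac{\sqrt{1-\kappa u}}{(1-\kappa p^2)\,\sigma}.
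\]
Both $\theta$ and $b$ depend linearly on $a$. So for the sum \eqref{2.5}, the functions $e^{2i\theta}$ and $b$ are algebraic in $\sigma$. Together with Lemma \ref{L2.2}, this proves sufficiency.

Conversely, let the Jacobi curves be algebraic. The derivative $\md\theta/\md b=p(1-p^2/u)$ is a rational function on the Jacobi curve. So $u$ and $a=\sigma^2\,\md b/\md\sigma$ are algebraic functions on that curve. It follows that $a$ and $e^{2i\theta}$ are algebraic functions of $u$.

Let $\mathcal X$ be the compact Riemann surface of $a$. Let $\mathcal X_p$ be its double cover defined by $\sqrt{u-p^2}$. Since $e^{2i\theta}$ is algebraic, the form \eqref{7.1} has at most simple poles on $\mathcal X_p$. Its periods, including those around the poles, lie in $\pi\Qb$. Let $S$ be the finite set consisting of $0$ and the singular points of $a$. The periods are holomorphic in $p$ as long as $p^2\notin S$. Being rational multiples of $\pi$ for small real $p$, they are constant, and they remain so under analytic continuation in $p$.

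We first examine the poles. Over a finite $u_0\neq0$, the residue of $\md\theta$ is a constant multiple of $p/\sqrt{u_0-p^2}$. It must vanish, so $a\,\md u$ is holomorphic on $\mathcal X$ there. Over $0$, the function $a$ is bounded, because the pole is simple. Over $\infty$ we have $a=O(\sqrt u)$ and the residue is a multiple of $p$, so in fact $a=o(\sqrt u)$.

Next let $a_1,a_2$ be two branches of $a$ at the same point of $\mathcal X$ over a finite $u_0$, and let $p^2$ be close to $u_0$. Go from $p^2$ to $u_0$ on one branch and return on the other. The difference of the two lifts of this path is a cycle on $\mathcal X_p$. Hence
\begin{equation}\label{7.2}
p\int_{p^2}^{u_0}\frac{(a_1-a_2)\,\md u}{u\sqrt{u-p^2}}=\mathrm{const}.
\end{equation}
For $u_0\ne0$, the constant lies in $\pi\Qb$. For $u_0=0$, the path must make a small detour around the pole, which only changes the constant. If the Puiseux series of $(a_1-a_2)/u$ begins with $(u-u_0)^e$, then $e>-1$, and the integral in \eqref{7.2} begins with a nonzero multiple of $(p^2-u_0)^{e+1/2}$. In particular, the constant is zero only if $a_1=a_2$.

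For $u_0=0$, the left side of \eqref{7.2} tends to zero with $p$, so $a_1=a_2$. For $u_0\ne0$, replacing $a_1-a_2$ by $(1-u/u_0)^{-1/2}$ makes the left side equal to $\pm\pi$. Subtracting, we see that $a_1-a_2$ is a rational multiple of $(1-u/u_0)^{-1/2}$.

Loops about the finite branch points $u_j$ generate the monodromy of $a$. So any two branches of $a$ differ by a rational linear combination of the functions $(1-u/u_j)^{-1/2}$. The same is then true of $a$ and the average $a_0$ of its branches. This average is a rational function without finite poles, and it is $o(\sqrt u)$ at infinity, so it is constant. The condition $a(0)=1$ shows that $a_0\in\Qb$. This gives \eqref{2.5}, with $a_0$ as the term with $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2.9}]
By Lemma \ref{L3.2}, the principal symbol of the operator vanishes on $C_\gamma$. This cone spans $T^*_\gamma G$. So, for $\gamma$ in an open set, the symbol is a nonzero quadratic form. Using $\omega$, we regard it as a form $Q$ on $T_\gamma G$ which vanishes on every $\Lambda_\gamma(t)$.

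Use arc length and a parallel orthonormal frame. Let $A$ be the matrix Jacobi field with $A(t_1)=0$ and $A'(t_1)=\mathrm{Id}$, and fix $t_2>t_1$. For $t>t_1$, every normal Jacobi field has the form
\[
A(t)\big(\xi+S(t)\eta\big),\qquad S(t)=\int_{t_2}^t(A^TA)^{-1}\,\md t',\qquad\xi,\eta\in\Rb^2 .
\]
The form $Q$ vanishes on $\Lambda_\gamma(t_1)=\{\eta=0\}$ and on $\Lambda_\gamma(t_2)=\{\xi=0\}$. So $Q=\eta^TB\xi$ with $B\ne0$, and $BS(t)$ is skew for all $t$. For $t\ne t_2$, the matrix $S(t)$ is invertible. Nonzero skew $2\times2$ matrices are invertible and mutually proportional, so $S(t)$ is a scalar multiple of a constant matrix. The same then holds for $A^TA$.

The matrix $A'A^{-1}$ is symmetric, and $(A^TA)'=2A^T(A'A^{-1})A$. Hence $A'A^{-1}$ is scalar. By the Riccati equation, the Jacobi operator is scalar on an open subset of $SM$, and therefore everywhere. Schur's lemma completes the proof.
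\end{proof}

{\bf Remark.} The assumption $n\ge3$ is essential in Step 2 of Lemma \ref{L4.1}, where the points of $M$ are recovered from the Jacobi curves by means of $\bigwedge^2V$. For $n=2$ this bundle is zero. Every Jacobi curve is then an arc of a projective line, and its algebraicity says nothing about the metric.

\end{document}
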